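# Kolmogorov–Loveland randomness differs from Martin-Löf randomness even in Turing degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Meng recently proved that some Kolmogorov–Loveland (KL) random sequence is not Martin-Löf (ML) random. We show that the two notions differ even up to Turing equivalence. There is a KL-random sequence that computes a completion of Peano arithmetic but not the halting problem, and its degree therefore contains no ML-random sequence. We also determine how many jumps are needed to compute a probability measure concentrated on the KL-random, non-ML-random sequences. The answer is two, where the previous bounds were one and four. In particular, every $\Delta^0_2$ KL-random sequence is ML-random.

## 1. Introduction

A sequence is KL-random if no computable gambler wins unbounded capital on it, even when allowed to choose adaptively which bit to bet on next. Write $\mathsf{KLR}$ and $\mathsf{MLR}$ for the classes of KL-random and ML-random sequences. Then $\mathsf{MLR}\subseteq\mathsf{KLR}$. Whether equality holds was asked by Muchnik, Semenov and Uspensky [MSU], and answered negatively by Liu and Meng [LM] in November 2026. This leaves two problems.

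**Do the two classes have the same Turing degrees?** The known results show that they are computationally very close.

- One half of every KL-random sequence is ML-random (Merkle, Miller, Nies, Reimann and Stephan [MMNRS]).
- The classes are truth-table Medvedev equivalent (Kjos-Hanssen and Webb [KW]).
- A single bit-selecting functional maps $\mathsf{KLR}$ into $\mathsf{MLR}$ (Petrović [P2]).

The separation in [LM] does not decide the question. Every degree above $\emptyset'$ contains an ML-random sequence, so a counterexample must avoid that cone.

**How complicated must a separation be?** Kjos-Hanssen [KH] obtained a $\emptyset^{(4)}$-computable probability measure concentrated on $\mathsf{KLR}\setminus\mathsf{MLR}$, and a member of this class computable in $\emptyset^{(5)}$. He observed that no computable measure works, and asked whether his bounds are optimal. For a $\Delta^0_2$ KL-random sequence, it was known that both halves are ML-random [MMNRS].

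### New results

A set $P$ is *hyperimmune-free* if every $P$-computable function is bounded by a computable function.

**Theorem A.** *Let $P$ be hyperimmune-free, and let $C_0,C_1,\dots$ be sets not computable from $P$. There is $x\in\mathsf{KLR}\setminus\mathsf{MLR}$ that computes $P$ and computes no $C_j$.*

**Corollary.** *Some KL-random sequence has PA degree and computes no noncomputable $\Delta^0_2$ set. Its Turing degree contains no ML-random sequence.*

*Proof.* Take $P$ hyperimmune-free and of PA degree [JS]. It computes no noncomputable $\Delta^0_2$ set, so we may let the $C_j$ list these sets. By Stephan's theorem [St], every ML-random sequence of PA degree computes $\emptyset'$. ∎

**Theorem B.**

1. *Some $\emptyset''$-computable probability measure is concentrated on $\mathsf{KLR}\setminus\mathsf{MLR}$. This class has a member computable in $\emptyset'''$.*
2. *No $\emptyset'$-computable probability measure is concentrated on $\mathsf{KLR}\setminus\mathsf{MLR}$. In particular, every $\Delta^0_2$ KL-random sequence, and so every left-c.e. one, is ML-random.*

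Theorem B settles the optimal number of jumps for measures. For individual sequences one case remains: we do not know whether $\emptyset''$ computes a member of $\mathsf{KLR}\setminus\mathsf{MLR}$.

### Method and credit

Our starting point is the hash-shuffle of Barmpalias and Zhang [BZ]. A *shuffle* outputs selected input bits in some order, so flipping an unread bit gives a collision. They XOR the output with a hash of the input, so that such a flip has consequences. By building the hash from inseparable sets, they make collisions compute separators, and in particular PA degrees.

A KL gambler sees its input through an adaptive shuffle. For Theorem A we impose XOR hash constraints, which unread bits conceal from the gambler, and code a PA degree into those constraints. For Theorem B(2) we give the hash to the gambler. An XOR hash of a prefix decides which bits it skips, and the outcome separates two inseparable sets.

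The use of parity constraints against KL gamblers is due to Liu and Meng, following Petrović's congruence constraints [P1]. The paper [LM] contains the test by short descriptions, the identity behind Lemma 1, and a read/unread dichotomy different from our Lemma 3. Our forcing draws on the measure promises of Cholak, Greenberg and Miller [CGM], and on the compactness method of Dzhafarov and Jockusch [DJ]. The main new ingredients are the decoding (Lemma 2), a dichotomy valid for all hyperimmune-free measures (Lemma 3), cone avoidance (Lemma 6), and the lower bound (Section 8).

## 2. Preliminaries

Let $\mu$ be the fair-coin measure on $2^\omega$, and let $K$ denote prefix-free complexity.

A *scanner* is a computable procedure that, at each time $t$, either idles or reads one new position $\le t$. Its action depends only on $t$ and the answers so far. On input $x$ we use the following notation.

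- $R_t(x)\subseteq[0,t)$ is the set of positions read before time $t$.
- $[x]_t$ is the set of sequences agreeing with $x$ on $R_t(x)$. These sets are the atoms of a finite algebra $\mathcal F_t$. Put $\mathcal F_\infty=\sigma(\bigcup_t\mathcal F_t)$.
- $Z(x)=\mathbb N\setminus\bigcup_tR_t(x)$ is the set of positions never read.

A *strategy* is a scanner together with a computable, nonnegative, rational-valued $(\mathcal F_t,\mu)$-martingale $(d_t)$ with $d_0=1$. A sequence $x$ is KL-random if $\sup_t d_t(x)<\infty$ for every strategy. Idle steps accommodate partial strategies, which define the same notion as total ones (see [MMNRS]).

Clock all programs, let them idle forever after an illegal move, and apply the usual savings transformation. This gives a uniformly computable list of strategies, indexed by $i$, such that
$$x\notin\mathsf{KLR}\iff d^i_t(x)\to\infty\text{ for some }i.$$

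We use Solovay tests and the Levin–Schnorr theorem (see [DH]), together with the following facts and their relativizations.

- **Van Lambalgen's theorem** [DH]. The sequence $y\oplus z$ is ML-random iff $y$ is ML-random and $z$ is ML-random relative to $y$.
- **Splitting theorem** [MMNRS, Theorem 12]. If $x$ is KL-random and $E$ is computable, infinite and co-infinite, then $x{\restriction}E$ or $x{\restriction}(\mathbb N\setminus E)$ is ML-random.
- **Basis theorem** [JS]. If $P$ is hyperimmune-free, every nonempty $\Pi^0_1(P)$ subclass of $2^\omega$ has a member $Q$ with $P\oplus Q$ hyperimmune-free.
- **Majority vote.** If $\rho$ is a $G$-computable probability measure and $\rho\{x:C\le_Tx\}>0$, then $C\le_TG$. Indeed, one functional computes $C$ on more than half the measure of some cylinder, and $G$ can wait for the majority answer there.

## 3. Hash blocks

A *block* is a tuple $\Lambda=(r,(I_u)_{u\in\mathbb F_2^r},v,t)$. Here $r\ge1$ is its *rank*, $v\in\mathbb F_2^r$, and $t=t_\Lambda$ is its *deadline*. The $I_u$ are nonempty, pairwise disjoint, pairwise non-adjacent intervals in $[0,t-1)$. Their union is the *support* of $\Lambda$. Put
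$$H_\Lambda(x)=\sum_{u}\Big(\sum_{n\in I_u}x(n)\Big)u\in\mathbb F_2^r,\qquad [\Lambda]=\{x:H_\Lambda(x)=v\}.$$
Then $\mu[\Lambda]=2^{-r}$.

Call $\Lambda$ *short* if $K(\Lambda)\le r$. The short blocks form a c.e. set, and
$$\sum_{\Lambda\text{ short}}\mu[\Lambda]\le\sum_\Lambda2^{-K(\Lambda)}\le1.\tag{1}$$
So a sequence lying in $[\Lambda]$ for infinitely many short $\Lambda$ is not ML-random.

A *stem* is a finite or infinite sequence of blocks with strictly increasing ranks, in which each support begins at or after the previous deadline. For a stem $\sigma$, let $\sigma_{>k}$ be $\sigma$ with its first $k$ blocks deleted.

Let $\rho_\sigma$ be the following product measure. On the support of each block $\Lambda$ of $\sigma$, the bits are a uniformly chosen solution of $H_\Lambda=v$. All other bits are fair.

For finite $\sigma$, let $t_\sigma$ be its last deadline, with $t_\emptyset=0$, and let $\|\sigma\|$ be the sum of its ranks. Then $\rho_\sigma\le2^{\|\sigma\|}\mu$. Moreover, $\rho_\sigma$ and $\rho_{\sigma\tau}$ agree on events determined by the first $t_\sigma$ bits. So for an infinite stem $G$, the measure $\rho_G$ is $G$-computable and is the weak limit of the $\rho_{G\restriction k}$.

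A set $Z\subseteq\mathbb N$ *shields* $\Lambda$ if it meets more than half of the intervals $I_u$. In that case the vectors $u$ with $Z\cap I_u\ne\emptyset$ span $\mathbb F_2^r$. A set shields a stem if it shields each block. Put
$$\operatorname{Ex}(\tau)=\{Z\subseteq\mathbb N:Z\text{ does not shield }\tau\}.$$
This set is clopen when $\tau$ is finite. For any finite measure $\nu$ on subsets of $\mathbb N$, Markov's inequality gives
$$\nu(\operatorname{Ex}(\Lambda))\le2\max_u\nu\{Z:Z\cap I_u=\emptyset\}.\tag{2}$$

**Lemma 1 (shielded blocks are invisible).** *Fix a scanner and a stem $\sigma\tau$ with $\sigma$ finite. Let $Y=\{x:Z(x)\text{ shields }\tau\}$. Then $\rho_{\sigma\tau}(E\cap Y)=\rho_\sigma(E\cap Y)$ for all $E\in\mathcal F_\infty$.*

*Proof.* The sets $Y_t=\{x:\mathbb N\setminus R_t(x)\text{ shields }\tau\}$ belong to $\mathcal F_t$ and decrease to $Y$. An atom of $\mathcal F_t$ inside $Y_t$ fixes the bits on a finite set $R$.

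In each block of $\tau$, the positions outside $R$ carry a spanning set of vectors. So every assignment to the block's positions in $R$ has the same number of completions to a solution. Hence the two measures give the atom the same mass.

For $E\in\mathcal F_s$, they therefore agree on $E\cap Y_t$ for all $t\ge s$, and so on $E\cap Y$. The $\pi$–$\lambda$ theorem extends this to $\mathcal F_\infty$. ∎

**Lemma 2 (decoding).** *Let $G$ be an infinite stem. For $\rho_G$-almost every $x$, all but finitely many short blocks $\Lambda$ with $x\in[\Lambda]$ have a rank that occurs in $G$.*

*Proof.* For a block $\Lambda$ of rank $r$ and nonzero $w\in\mathbb F_2^r$, let $F_{\Lambda,w}=\bigcup\{I_u:w\cdot u=1\}$. This set has exactly $2^{r-1}$ maximal subintervals, and the parity of $x$ on it is $w\cdot H_\Lambda(x)$.

Under $\rho_G$, the parity of $x$ on a finite set $F$ is unbiased unless it is a linear combination of the imposed equations. In that case $F$ is a union of sets $F_{\Lambda',w'}$, with at most one for each block $\Lambda'$ of $G$. Intervals from different blocks are non-adjacent. So the number of maximal subintervals of $F$ is a sum of terms $2^{r'-1}$ over distinct ranks $r'$ of $G$.

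Suppose that the rank $r$ of $\Lambda$ does not occur in $G$. By uniqueness of binary expansions, no $F_{\Lambda,w}$ has this form. Thus $w\cdot H_\Lambda$ is unbiased for every $w\neq0$, so $H_\Lambda$ is uniformly distributed and $\rho_G[\Lambda]=2^{-r}$. Now apply (1) and the Borel–Cantelli lemma. ∎

## 4. A dichotomy for unread positions

A *gauge* is a total computable function $g$ with $g(n)\ge n$. A finite Borel measure $\nu$ on subsets of $\mathbb N$ is *tame* if for every $\delta>0$ there is a gauge $g$ with
$$\nu\{Z:Z\cap[n,g(n)]=\emptyset\}<\delta\quad\text{for all }n.$$
A tame measure need not be effective in any sense. Finite sums and positive multiples of tame measures are tame.

**Lemma 3.** *Let $Z$ be a random subset of $\mathbb N$ on a finite measure space $(\Omega,\lambda)$. Write $N(I)=\{Z\cap I\ne\emptyset\}$ and $N^g_n=N([n,g(n)])$. Suppose that $\lambda(N(I)\cap N(I'))$ is upper semicomputable in a hyperimmune-free oracle, uniformly in finite sets $I,I'$. Then there is an event $A$, measurable with respect to $Z$, such that:*

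*(a) for every $\delta>0$, some gauge $g$ has $\lambda(A\setminus N^g_n)<\delta$ for all $n$;*

*(b) every gauge $h$ has $\liminf_n\lambda(N^h_n)\le\lambda(A)$.*

*Proof.* Let $\gamma=\sup_g\liminf_n\lambda(N_n^g)$, where $g$ ranges over gauges. Put $\delta_j=2^{-j}$. Choose gauges $g_0\le g_1\le\cdots$ with $\lambda(N_n^{g_j})>\gamma-\delta_j$ for all large $n$.

We claim that, for each $j$ and all sufficiently large $n,m$,
$$\lambda(N_n^{g_j}\cap N_m^{g_j})\ge\gamma-3\delta_j.\tag{3}$$
Suppose not. Given $k$, the oracle can find $n,m\ge k$ violating (3), both beyond the point from which $\lambda(N_n^{g_j})>\gamma-\delta_j$ holds. Then
$$\lambda(N_n^{g_j}\cup N_m^{g_j})>2(\gamma-\delta_j)-(\gamma-3\delta_j)=\gamma+\delta_j.$$
Since the oracle is hyperimmune-free, there is a gauge $h$ such that $h(k)\ge g_j(n),g_j(m)$ for the pair found from $k$. Hence $\lambda(N_k^h)>\gamma+\delta_j$ for all $k$, contrary to the definition of $\gamma$. This proves (3).

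Choose $n_0<n_1<\cdots$ so that (3) holds for $n,m\ge n_j$, and so that $A_j=N_{n_j}^{g_j}$ satisfies $|\lambda(A_j)-\gamma|<\delta_j$. Then
$$\lambda(A_j\setminus N_n^{g_j})<4\delta_j\qquad(n\ge n_j).$$
Taking $n=n_{j+1}$ and using $g_j\le g_{j+1}$ gives $\lambda(A_j\setminus A_{j+1})<4\delta_j$.

Put $A=\liminf_jA_j$. Then $\lambda(A_j\setminus A)\le8\delta_j$, so $\lambda(A)\ge\gamma$. Fatou's lemma gives $\lambda(A)\le\gamma$. This proves (b).

It also follows that $\lambda(A\setminus A_j)\le9\delta_j$. So $\lambda(A\setminus N_n^{g_j})\le13\delta_j$ for $n\ge n_j$. The gauge $n\mapsto g_j(\max(n,n_j))$, for large $j$, gives (a). ∎

Apply Lemma 3 once and for all to $\Omega=\mathbb N\times2^\omega$, with
$$\lambda(\{i\}\times E)=2^{-i-1}\mu(E),\qquad Z(i,x)=Z^i(x).$$
The sections of $N(I)\cap N(I')$ are uniformly $\Pi^0_1$, so no oracle is needed. From now on $\lambda$, $N_n^g$ and $A$ refer to this instance.

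The $i$th section $A_i$ of $A$ lies in $\mathcal F^i_\infty$. By (a), the measure
$$\nu_i(\,\cdot\,)=\mu\{x\in A_i:Z^i(x)\in\cdot\,\}$$
is tame.

## 5. The forcing

For a strategy $i$ and a finite stem $\tau$, define sets $W^i_\tau$ and $J^i_\tau$ recursively. Start with $W^i_\emptyset=2^\omega$ and $J^i_\emptyset=\emptyset$, and put
$$W^i_{\tau\Lambda}=W^i_\tau\cap\{x:\operatorname{supp}\Lambda\subseteq R^i_{t_\Lambda}(x)\},$$
$$J^i_{\tau\Lambda}=\big(J^i_\tau\cup(W^i_\tau\cap A_i)\big)\cap\{x:Z^i(x)\text{ shields }\Lambda\}.$$
On $W^i_\tau$ the strategy reads every block by its deadline. On $J^i_\tau$ it does so for an initial segment of the blocks, and the remaining blocks are shielded. The two sets are disjoint and lie in $\mathcal F^i_\infty$, and $J^i_\tau\subseteq A_i$. Put
$$\operatorname{cap}^i(\tau)=\int_{W^i_\tau}d^i_{t_\tau}\,d\rho_\tau.$$

Fix an infinite set $\mathcal R$ of permitted ranks. A *condition* $p$ consists of:

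- a finite stem $\sigma_p$ with ranks in $\mathcal R$;
- finitely many *guards* $(i,k,\alpha,\beta)$, with $k\le|\sigma_p|$ and $\alpha,\beta$ positive rationals;
- finitely many *restraints* $(\nu,k)$, with $k\le|\sigma_p|$ and $\nu$ tame;
- a rational *bound* $b_p\in(0,1]$.

These data must satisfy $\Psi_p(\sigma_p)<b_p$, where for finite stems $\sigma$ extending $\sigma_p$ we define
$$V_p(\sigma)=\sum_{\text{guards}}\Big(\alpha\operatorname{cap}^i(\sigma_{>k})+\beta\big(1-\rho_\sigma(W^i_{\sigma_{>k}})\big)\Big),$$
$$\Psi_p(\sigma)=V_p(\sigma)-\sum_{\text{guards}}\beta\,\rho_\sigma(J^i_{\sigma_{>k}})+\sum_{\text{restraints}}\nu(\operatorname{Ex}(\sigma_{>k})).$$
The function $V_p$ is rational-valued and computable. Every guard and every restraint makes a nonnegative contribution to $\Psi_p$.

Write $q\le p$ if $\sigma_q$ extends $\sigma_p$, the condition $q$ has all the guards and restraints of $p$, and $b_q\le b_p$. In that case $\Psi_p(\sigma_q)<b_p$.

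A new restraint $(\nu,|\sigma_p|)$ contributes $0$ to $\Psi_p(\sigma_p)$, so it can always be added. A new guard $(i,|\sigma_p|,\alpha,\beta)$ contributes $\alpha$. So a guard with any given $i$ and $\beta$ can be added by taking $\alpha$ small.

**Lemma 4 (adding a short block).** *Every condition $p$ can be extended by appending a short block to its stem.*

*Proof.* Write $\sigma=\sigma_p$ and fix a small $\delta>0$. The constants in $O(\delta)$ below depend only on $p$. Choose a gauge $g$ that witnesses both Lemma 3(a) and the tameness of every restraint of $p$, for this $\delta$. Choose a rational $\kappa$ with $\lambda(A)<\kappa<\lambda(A)+\delta$.

We describe a computable map $r\mapsto\Lambda_r$, for $r$ above the ranks of $\sigma$. Given $r$ and $n$, form $2^r$ intervals $[n_l,g(n_l)]$, where $n_0=n$ and $n_{l+1}=g(n_l)+2$. Let $h_r(n)$ be the last endpoint, and put
$$L_{n,t}=\{(i,x):[n,h_r(n)]\not\subseteq R^i_t(x)\}.$$
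These sets have uniformly computable measures, and decrease to $N_n^{h_r}$ as $t\to\infty$. By Lemma 3(b), a search finds $n\ge t_\sigma$ and $t>h_r(n)+1$ with $\lambda(L_{n,t})<\kappa$. Since $L_{n,t}\supseteq N^g_n$, we have $\lambda(A\setminus L_{n,t})<\delta$. Therefore
$$\lambda(L_{n,t}\setminus A)<2\delta.\tag{4}$$

Let $\Lambda^v$ be the block with these intervals, deadline $t$ and hash value $v$. Let $\Lambda_r$ be the first $\Lambda^v$ that minimizes $V_p(\sigma\Lambda^v)$.

To estimate $\Psi_p(\sigma\Lambda_r)$, fix a guard and put $\tau=\sigma_{>k}$. Write $W,J$ for its sets at $\tau$, and $W',J'$ for its sets at $\tau\Lambda^v$. The latter do not depend on $v$.

The average over $v$ of $\rho_{\tau\Lambda^v}$ is $\rho_\tau$. So the average of $\operatorname{cap}^i(\tau\Lambda^v)$ is
$$\int_{W'}d^i_t\,d\rho_\tau\le\int_Wd^i_t\,d\rho_\tau=\operatorname{cap}^i(\tau).$$
The equality is the martingale property. It applies because on $W$ all blocks of $\tau$ have been read by time $t_\tau$, so that $1_W\,d\rho_\tau/d\mu$ is $\mathcal F^i_{t_\tau}$-measurable.

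Similarly, the average of $\rho_{\sigma\Lambda^v}(W')$ is $\rho_\sigma(W')$. The set $W\setminus W'$ lies in the $i$th section of $L_{n,t}$, so (4) gives
$$\rho_\sigma(W')\ge\rho_\sigma(W)-\rho_\sigma(W\cap A_i)-O(\delta).$$
A minimum is at most an average, and hence
$$V_p(\sigma\Lambda_r)\le V_p(\sigma)+\sum_{\text{guards}}\beta\rho_\sigma(W\cap A_i)+O(\delta).$$

On the other hand, Lemma 1 and (2) give
$$\rho_{\sigma\Lambda_r}(J')=\rho_\sigma(J')\ge\rho_\sigma(J)+\rho_\sigma(W\cap A_i)-O(\delta).$$
By (2), each restraint term grows by at most $2\delta$. Altogether,
$$\Psi_p(\sigma\Lambda_r)\le\Psi_p(\sigma)+O(\delta),$$
uniformly in $r$. For small $\delta$ this is less than $b_p$.

Finally, $K(\Lambda_r)\le2\log_2r+O(1)$, where this last constant depends on the fixed program for $r\mapsto\Lambda_r$. So $\Lambda_r$ is short for every large $r\in\mathcal R$. ∎

**Lemma 5 (KL-randomness).** *Let $p_0\ge p_1\ge\cdots$ be conditions such that $G=\bigcup_s\sigma_{p_s}$ is infinite. Suppose that every $i$ receives guards with arbitrarily large $\beta$. Then $\rho_G$-almost every sequence is KL-random.*

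*Proof.* Fix a guard $(i,k,\alpha,\beta)$ and suppress $i$. The event $E=\{d_t\to\infty\}$ lies in $\mathcal F_\infty$ and is $\mu$-null. It suffices to show that $\rho_G(E)\le1/\beta$.

Write $G=\sigma\tau$ with $|\sigma|=k$, and put $\tau_m=\tau{\restriction}m$. For infinitely many $m$, the stem $\sigma\tau_m$ belongs to a condition containing this guard. For those $m$,
$$\operatorname{cap}(\tau_m)<1/\alpha,\qquad\rho_{\sigma\tau_m}(W_{\tau_m}\cup J_{\tau_m})>1-1/\beta.\tag{5}$$

Put
$$D_m=\bigcup_{l\le m}\Big(W_{\tau_l}\cap\{x:Z(x)\text{ shields }(\tau_m)_{>l}\}\Big).$$
These sets are closed and decreasing, and $D_m\supseteq W_{\tau_m}\cup J_{\tau_m}$. By (5) and weak convergence, $\rho_G(D_m)\ge1-1/\beta$ for every $m$. So $D=\bigcap_mD_m$ has $\rho_G$-measure at least $1-1/\beta$.

If $x\in D$, then either $x\in W_\infty=\bigcap_mW_{\tau_m}$, or $Z(x)$ shields $G_{>l}$ for some $l$. We show that $E$ is null on both parts.

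For the second part, Lemma 1 gives
$$\rho_G(E\cap\{Z\text{ shields }G_{>l}\})\le\rho_{G\restriction l}(E)=0.$$

For the first part, the function $1_{W_{\tau_m}}d_{t_{\tau_m}}$ depends only on the first $t_{\tau_m}$ bits. Its $\rho_\tau$-integral is therefore $\operatorname{cap}(\tau_m)$. By (5) and Fatou's lemma, $\rho_\tau(E\cap W_\infty)=0$. Since $\rho_G\le2^{\|\sigma\|}\rho_\tau$, also $\rho_G(E\cap W_\infty)=0$. ∎

## 6. Cone avoidance and the proof of Theorem A

Fix a hyperimmune-free $P$. Let $\mathcal R$ consist of the integers whose binary expansion is $1$ followed by a prefix of $P$. Then $\mathcal R\le_TP$, and any enumeration of an infinite subset of $\mathcal R$ computes $P$.

Being a condition is not a c.e. property, so we cannot simply search for extensions that make a computation converge. Instead we replace the non-effective part of $\Psi_p$ by a quantifier over a compact class of measures.

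**Lemma 6.** *Let $C\not\le_TP$, let $\Phi$ be a Turing functional, and let $p$ be a condition. There are $p^*\le p$ and $n$ such that no $q\le p^*$ has $\Phi^{\sigma_q}(n){\downarrow}=C(n)$.*

*Proof.*

**Step 1: nearly maximize the computable part.** Choose a rational $\eta>0$ with $\Psi_p(\sigma_p)+4\eta<b_p$. Let $p_1$ be $p$ with its bound lowered to $b_p-4\eta$.

The numbers $V_p(\sigma_q)$ for $q\le p_1$ are bounded by $1+\sum\beta$, the sum being over the guards of $p$. So we can choose $p_2\le p_1$, with stem $\sigma$, and a rational $c$ such that
$$\sup_{q\le p_1}V_p(\sigma_q)<c<V_p(\sigma)+\eta.$$

Call $\tau$ *admissible* if $\sigma\tau$ is a finite stem with ranks in $\mathcal R$ and $V_p(\sigma\tau)<c$. Admissibility is $P$-decidable. The stem of every $q\le p_2$ has the form $\sigma\tau$ with $\tau$ admissible.

**Step 2: bound the rest by a tame measure.** Let $\nu$ be the sum of the measures in the restraints of $p$ and of the measures $\beta2^{\|\sigma\|}\nu_i$ over the guards of $p$. Then $\nu$ is tame. For every finite stem $\sigma\tau$,
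$$\Psi_p(\sigma\tau)-\Psi_p(\sigma)\le V_p(\sigma\tau)-V_p(\sigma)+\nu(\operatorname{Ex}(\tau)).\tag{6}$$
For the restraints this is subadditivity. For a guard with old set $J$ and new set $J'$, we have $J'\supseteq J\cap\{Z^i\text{ shields }\tau\}$ and $J\subseteq A_i$. So Lemma 1 gives
$$\rho_{\sigma\tau}(J')\ge\rho_\sigma(J)-2^{\|\sigma\|}\nu_i(\operatorname{Ex}(\tau)),$$
which proves (6).

**Step 3: compactness.** Choose a gauge $g$ witnessing the tameness of $\nu$ for $\eta$, and a positive integer $M$ bounding the total mass of $\nu$. Let $\mathcal M$ be the class of Borel measures $\theta$ on subsets of $\mathbb N$ that have total mass at most $M$ and satisfy
$$\theta\{Z:Z\cap[m,g(m)]=\emptyset\}\le\eta\quad\text{for all }m.\tag{7}$$
Thus $\nu\in\mathcal M$.

Name a measure $\theta$ by interleaving binary expansions of the numbers $\theta[w]/M$, over all strings $w$. The names of members of $\mathcal M$ form a $\Pi^0_1$ subclass of $2^\omega$. The measures of clopen sets are uniformly computable from a name.

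For $j\in\{0,1\}$, let $\mathcal M(n,j)$ consist of those $\theta\in\mathcal M$ such that
$$\theta(\operatorname{Ex}(\tau))\ge3\eta\quad\text{for every admissible }\tau\text{ with }\Phi^{\sigma\tau}(n){\downarrow}=j.$$
These classes are uniformly $\Pi^0_1(P)$, so their emptiness is c.e. in $P$. If $\mathcal M(n,j)$ were empty exactly when $j=C(n)$, then $P$ would compute $C$. So for some $n$, one of the following cases holds.

*Case 1: $\mathcal M(n,1-C(n))$ is empty.* Then $\nu$ is not in this class. So some admissible $\tau$ has $\Phi^{\sigma\tau}(n){\downarrow}=1-C(n)$ and $\nu(\operatorname{Ex}(\tau))<3\eta$. By (6),
$$\Psi_p(\sigma\tau)<(b_p-4\eta)+\eta+3\eta=b_p.$$
Let $p^*$ be $p$ with its stem replaced by $\sigma\tau$.

*Case 2: $\mathcal M(n,C(n))$ is nonempty.* By the basis theorem, it contains a measure $\theta$ with a hyperimmune-free name. Apply Lemma 3 to $\theta$, with $Z$ the identity map, and call the resulting event $B$. By (a), the restriction $\theta|_B$ is tame. By (b) and (7), the complement of $B$ has $\theta$-measure at most $\eta$.

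Let $p^*$ be $p_2$ with the additional restraint $(\eta^{-1}\theta|_B,|\sigma|)$. Suppose that $q\le p^*$ has stem $\sigma\tau$. Then $\tau$ is admissible, and the new restraint gives $\theta(B\cap\operatorname{Ex}(\tau))<\eta$. Hence $\theta(\operatorname{Ex}(\tau))<2\eta$. Since $\theta\in\mathcal M(n,C(n))$, we cannot have $\Phi^{\sigma\tau}(n){\downarrow}=C(n)$. ∎

**Proof of Theorem A.** Start from the empty condition with bound $1$. Build a descending sequence of conditions by interleaving three tasks:

- add a guard for every $i$ and every positive integer $\beta$;
- add infinitely many short blocks, using Lemma 4;
- apply Lemma 6 to every pair $(C_j,\Phi)$.

Let $G$ be the resulting infinite stem. It computes no $C_j$. Then $\rho_G$-almost every $x$ has the following properties.

1. It is KL-random, by Lemma 5.
2. It lies in $[\Lambda]$ for every block of $G$, so it is not ML-random, by (1).
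3. It computes no $C_j$, by majority vote.
4. It computes $P$. Indeed, $x$ can enumerate the ranks of the short blocks $\Lambda$ with $x\in[\Lambda]$. This set is infinite, and by Lemma 2 all but finitely many of its members lie in $\mathcal R$.

Any such $x$ proves the theorem. ∎

## 7. Two jumps suffice: proof of Theorem B(1)

Permit all ranks, and use only conditions with no restraints and with bound $1$. These are finite objects. We show that they form a $\Sigma^0_3$ set.

For every measurable $E\subseteq\mathbb N\times2^\omega$,
$$\lambda(A\cap E)=\sup_{g\text{ a gauge}}\ \inf_n\lambda(E\cap N_n^g).\tag{8}$$
The inequality $\le$ follows from Lemma 3(a). For the converse, fix a gauge $h$ and $\delta>0$. Take $g$ as in (a), and put $h'=\max(g,h)$. By (b), some $n$ has $\lambda(N_n^{h'})<\lambda(A)+\delta$. Then $\lambda(N_n^{h'}\setminus A)<2\delta$, and so $\lambda(E\cap N_n^h)\le\lambda(A\cap E)+2\delta$. This proves (8).

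Suppose $E=\{i\}\times E'$, where $E'$ is a $\Pi^0_1$ class. By (8), for rational $a$, the statement $\lambda(A\cap E)>a$ says:

> there are a gauge $g$ and a rational $a'>a$ such that $\lambda(E\cap N_n^g)\ge a'$ for all $n$.

This is uniformly $\Sigma^0_3$.

By its recursive definition, $J^i_\tau$ is the intersection of $A_i$ with a uniformly given $\Pi^0_1$ class. Also, $\rho_\sigma$ is $\mu$ conditioned on a clopen set. Hence $\rho_\sigma(J^i_\tau)$ is uniformly lower semicomputable in $\emptyset''$, and the statement $\Psi_p(\sigma_p)<1$ is c.e. in $\emptyset''$.

So $\emptyset''$ can search for the extensions needed for the first two tasks in the proof of Theorem A. This gives $G\le_T\emptyset''$ such that $\rho_G$ is concentrated on $\mathsf{KLR}\setminus\mathsf{MLR}$.

To obtain a sequence we follow [KH]. Choose successive bits of $x$ and integer bounds $b_i$, maintaining
$$\rho_G\Big([x{\restriction}n]\cap\bigcap_{i<n}\{\sup_td^i_t\le b_i\}\Big)>0.$$
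An extension always exists, because every $d^i$ is bounded almost surely. The displayed statement is $\Sigma^0_2(G)$, so $G'$ can find one. The resulting $x\le_T\emptyset'''$ lies in each closed set $\{\sup_td^i_t\le b_i\}$, so it is KL-random. It also lies in the support of $\rho_G$, so it is not ML-random. ∎

## 8. One jump does not suffice: proof of Theorem B(2)

Say that a scanner *detects* $x$ if no sequence agreeing with $x$ outside $Z(x)$ is ML-random. In the language of [BZ], neither $x$ nor any of its siblings is random. We first show that, on $\mathsf{KLR}\setminus\mathsf{MLR}$, detection can be decided in the limit.

Fix a universal ML test $(U_r)$ with $\mu(U_r)\le2^{-4r}$. Write $U_r$ as a computable increasing union of clopen sets $U_{r,t}$, where $U_{r,t}$ depends only on the first $t$ bits and is empty for $t\le r$. By compactness, a scanner detects $x$ iff
$$\forall r\ \exists t\quad[x]_t\subseteq U_{r,t}.$$
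For $x\in U_r$, let $T_r(x)$ be the least $t$ with $x\in U_{r,t}$. For a given scanner put
$$\pi_{r,t}(x)=\mu\big(U_{r,t}\setminus U_{r,t-1}\,\big|\,[x]_t\big),\qquad c_r(x)=\sum_{1\le t\le T_r(x)}\pi_{r,t}(x).$$

**Lemma 7.** *Let $x\in\mathsf{KLR}\setminus\mathsf{MLR}$. If a scanner $S$ detects $x$, then $c_r(x)>2^{-3r}$ for all large $r$. Otherwise $c_r(x)\le2^{-3r}$ for all large $r$.*

*Proof.* The sets $O_r=\{\sum_t\pi_{r,t}>2^{-3r}\}$ are uniformly $\Sigma^0_1$. By Markov's inequality, $\mu(O_r)\le2^{-r}$. Membership in $O_r$ is unaffected by changing bits that are never read. So if $c_r(x)>2^{-3r}$ infinitely often, then $x$ and all its siblings fail the Solovay test $(O_r)$, and $S$ detects $x$. This proves the second assertion.

For the first, suppose that $S$ detects $x$ and that $c_r(x)\le2^{-3r}$ for infinitely many $r$. Call these $r$ *cheap*. We construct a strategy that succeeds on $x$.

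Put $s_0=0$. Let $s_{j+1}$ be the least $s>s_j$ such that $[x]_s\subseteq U_{r,s}$ for all $r\le s_j$. A simulation of $S$ recognizes these times as they occur. Choose $e\in\{0,1\}$ so that infinitely many cheap $r$ lie in intervals $(s_j,s_{j+1}]$ with $j\equiv e\pmod2$.

A *ticket* on a clopen set $D$ has value equal to the conditional probability of $D$ given the bits read so far. This value is a martingale. So holding cash and tickets, and buying tickets at their current value, defines a fair betting strategy.

Our strategy starts with cash $2$, which can be normalized afterwards, and simulates $S$. At simulated time $t$ it does the following.

1. For each $r<t$, it buys $2^r$ tickets on $U_{r,t}\setminus U_{r,t-1}$, unless this would raise its total spending for that $r$ above $2^{-r}$.
2. Then, if $t=s_j$ for some $j\equiv e$, it reads all unread positions below $t$.

If $S$ requests a bit that has already been read, the stored answer is used. The cash never becomes negative.

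Let $r\in(s_j,s_{j+1}]$ be cheap, with $j\equiv e$. Then $T_r(x)\le s_{j+2}$. At each purchase up to time $T_r(x)$, the strategy has read at most $s_j<r$ bits beyond those read by $S$. So a ticket for $r$ at time $t$ costs at most $2^r\pi_{r,t}(x)$.

The total cost of these purchases is at most $2^{2r}c_r(x)\le2^{-r}$, so all of them are made. After step 2 at time $s_{j+2}$, the tickets bought for $r$ at time $T_r(x)$ are together worth $2^r$. The capital is therefore unbounded, a contradiction. ∎

Next we use an XOR hash to choose bits to skip. Let $e_0,\dots,e_{m-1}$ be the standard basis of $\mathbb F_2^m$. For a string $w$ put
$$H_m(w)=\sum_{\ell<|w|}w(\ell)\,e_{\ell\bmod m}.$$
Given $x=y\oplus z$, call a $y$-computable set $E$ *big* if it is infinite and $z{\restriction}E$ is not ML-random relative to $y$. Finite changes to $E$ do not affect bigness. If $E$ is not big, then by van Lambalgen's theorem some $z^*$ that is ML-random relative to $y$ agrees with $z$ on $E$.

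**Lemma 8.** *Let $x=y\oplus z$ be KL-random. Let $f$ be computable, nondecreasing and unbounded, and let $a:\mathbb N\to\mathbb F_2^m$ be computable. Then none of the sets*
$$E_c(y)=\{n:H_m(y{\restriction}f(n))+a(n)\ne c\},\qquad c\in\mathbb F_2^m,$$
*is big.*

*Proof.* First, big sets are closed under intersection. Suppose that $E,E'$ are big and $E\cap E'$ is not. Put $w=y\oplus(z{\restriction}(E\cap E'))$, or $w=y$ if the intersection is finite. Both $E\setminus E'$ and $E'\setminus E$ are infinite. By van Lambalgen's theorem, the restrictions of $z$ to these two sets are both non-ML-random relative to $w$.

But $z{\restriction}(E\mathbin\triangle E')$ is KL-random relative to $w$, since a strategy on $x$ can read the bits of $w$ without betting. This contradicts the splitting theorem relative to $w$.

Since $\bigcap_cE_c(y)=\emptyset$, some $E_c(y)$ is not big. Suppose that another one is big. As the hypercube is connected, there are $c$ and $k$ such that $E_c(y)$ is big and $E_{c+e_k}(y)$ is not. We show how to predict any bit $y(\ell)$ with $\ell\equiv k\pmod m$ from the other bits of $x$.

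Let $y^*$ be $y$ with bit $\ell$ flipped, and put $q(\ell)=\ell+1+\min\{n:f(n)>\ell\}$. The flip adds $e_k$ to the hash of every prefix longer than $\ell$. So $E_c(y^*)$ and $E_{c+e_k}(y)$ agree from $q(\ell)$ on. Thus $z{\restriction}E_c(y^*)$ arises from $z{\restriction}E_{c+e_k}(y)$ by replacing one prefix of length at most $q(\ell)$ with another.

The sequence $z{\restriction}E_{c+e_k}(y)$ is finite or ML-random relative to $y$. Also, $y^*$ is computable from $y$ and $\ell$. By the Levin–Schnorr theorem, there is therefore a constant $L$, independent of $\ell$, such that
$$K^{y^*}(s)\ge|s|-Lq(\ell)\quad\text{for every prefix }s\text{ of }z{\restriction}E_c(y^*).\tag{9}$$

Let $y^0,y^1$ be the two ways of filling in position $\ell$ of $y$. Without reading that position, search for $b\in\{0,1\}$ and a prefix $s$ of $z{\restriction}E_c(y^b)$ with $K^{y^b}(s)<|s|-Lq(\ell)$. The search ends, because $E_c(y)$ is big. By (9), it returns $b=y(\ell)$.

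A strategy can now bet all its capital on this bit, and repeat with a fresh $\ell$. It succeeds on $x$, a contradiction. ∎

**Proof of Theorem B(2).** Suppose that $\rho$ is $\emptyset'$-computable and concentrated on $\mathsf{KLR}\setminus\mathsf{MLR}$.

*Detection probabilities are uniformly $\emptyset''$-computable.* Fix a scanner $S$. The sets
$$\{x\in U_r:c_r(x)>2^{-3r}\}\quad\text{and}\quad\{x\in U_r:c_r(x)\le2^{-3r}\}$$
are disjoint and uniformly $\Sigma^0_1$, and their $\rho$-measures sum to $1$. So these measures are uniformly $\emptyset'$-computable. By Lemma 7, the first converges to $\rho\{x:S\text{ detects }x\}$ as $r\to\infty$. This limit is therefore computable from $\emptyset''$, uniformly in $S$.

*Building scanners from inseparable sets.* Write $x=y\oplus z$. By the splitting theorem, after exchanging the halves if necessary, $y$ is ML-random with $\rho$-probability at least $1/2$.

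Take disjoint $\Sigma^0_3$ sets $X_0,X_1$ with no $\emptyset''$-computable separator. There is a computable relation "$e$ $b$-fires for $k$ at stage $s$" such that
$$k\in X_b\iff\text{some }e\text{ }b\text{-fires for }k\text{ at infinitely many stages}.$$

Using $\emptyset'$, choose $a(e,j)\in\mathbb F_2^{e+4}$ with
$$\rho\{x:H_{e+4}(y{\restriction}j)=a(e,j)\}<2^{-e-3}.\tag{10}$$
This is possible because some hash value has probability at most $2^{-e-4}$. Let $a(e,j,n)$ be a computable approximation that converges to $a(e,j)$ as $n\to\infty$.

Fix $k$. Let $f_e(n)$ count the stages below $n$ at which $e$ $1$-fires. Call $n$ *$e$-protected* if
$$H_{e+4}(y{\restriction}f_e(n))=a(e,f_e(n),n).$$
The scanner $S_k$ reads all of $y$. It reads $z(n)$ exactly when there is an $e$ such that $e$ $0$-fires at some stage after $n$, and $n$ is not $e'$-protected for any $e'\le e$. This requirement is c.e. in $y$, so it defines a scanner uniformly in $k$.

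*Suppose $k\in X_0$.* Then $k\notin X_1$, so every $f_e$ is eventually constant. By (10), with probability at least $1-\sum_e2^{-e-3}=3/4$, each $e$ protects only finitely many $n$. Some $e$ $0$-fires infinitely often, so on this event $S_k$ reads all but finitely many bits. Finite variants of a non-ML-random sequence are not ML-random. So $S_k$ detects $x$ with probability at least $3/4$.

*Suppose $k\in X_1$.* Choose $e$ that $1$-fires infinitely often, so that $f_e$ is unbounded. Since $k\notin X_0$, the indices below $e$ $0$-fire only finitely often. Hence $S_k$ reads only finitely many $e$-protected positions.

By Lemma 8 with $c=0$, almost surely the positions it reads in $z$ lie in a $y$-computable set that is not big. So some $z^*$, ML-random relative to $y$, agrees with $z$ on all these positions. Whenever $y$ is ML-random, so is $y\oplus z^*$, and $S_k$ does not detect $x$. Thus $S_k$ detects $x$ with probability at most $1/2$.

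Now $\emptyset''$ can approximate the detection probability of $S_k$ within $1/16$ and compare the result with $5/8$. This separates $X_0$ from $X_1$, a contradiction.

Finally, the point mass at a $\Delta^0_2$ sequence is $\emptyset'$-computable. So no such sequence belongs to $\mathsf{KLR}\setminus\mathsf{MLR}$. ∎
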